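\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\qed{{\hfill $\Box$ \bigskip}}
\def\pf{\noindent{\bf Proof.} }
\def\R{{\bf R}}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\eps{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{\Large \bf A short proof of the generalized 3G theorem\\
for stable processes on non-smooth open sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_D$ be the Green function of the rotationally invariant
$\alpha$-stable process in an open set $D\subset\R^d$, where
$0<\alpha<2$ and $d\ge2$. The generalized 3G theorem of Kim and Lee
bounds $G_D(x,y)G_D(z,w)/G_D(x,w)$ when $D$ is bounded and
$\kappa$-fat. We give a short proof of this theorem, based on three
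one-sided estimates for the mean exit time from the intersection of
$D$ with a ball. The proof does not use the Harnack principle, the
boundary Harnack principle, sharp Green function estimates or the
classical 3G theorem.

Fatness is needed only to push the exponent in the inequality below
$\alpha$. With exponent $\alpha$, the same argument proves the
inequality in every open set, with a constant depending only on $d$
and $\alpha$.
\end{abstract}

\section{Introduction}

Perturbation theory for Green functions, and in particular the
conditional gauge theorem, rests on upper bounds for
$G_D(x,y)G_D(y,z)/G_D(x,z)$. Such bounds are called 3G theorems. For
Brownian motion in bounded Lipschitz domains of $\R^d$, $d\ge 3$, the
3G theorem is due to Cranston, Fabes and Zhao \cite{CFZ}. Aikawa and
Lundh \cite{AL} proved it for bounded uniformly John domains and gave
a bounded domain in which it fails. For the rotationally invariant
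$\alpha$-stable process with $0<\alpha<2$, the inequality reads
\begin{equation}\label{e:classical}
\frac{G_D(x,y)G_D(y,z)}{G_D(x,z)}\,\le\,
c\,\frac{|x-z|^{d-\alpha}}{|x-y|^{d-\alpha}|y-z|^{d-\alpha}}.
\end{equation}
It was obtained by Chen and Song \cite{CS1} for bounded $C^{1,1}$
domains, and by Song and Wu \cite{SW} for bounded $\kappa$-fat open
sets (see Definition \ref{d:fat}).

When the perturbation acts on the jumps of the process, as in
\cite{CS2}, the middle point splits into the two ends $y$ and $z$ of a
jump, and a four-point inequality is required. Kim and Lee
\cite[Theorem 1.1]{KL} proved the following one. We write $a\wedge b$
and $a\vee b$ for the minimum and the maximum of $a$ and $b$.

\begin{thm}[Generalized 3G theorem]\label{t:main}
Let $d\ge2$ and $0<\alpha<2$, and let $D\subset\R^d$ be a bounded
$\kappa$-fat open set with characteristics $(R,\kappa)$. There are
constants $\gamma=\gamma(d,\alpha,\kappa)\in(0,\alpha)$ and
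$c=c(d,\alpha,\kappa,\diam(D)/R)>0$ such that
\begin{equation}\label{e:3G}
\begin{split}
\frac{G_D(x,y)G_D(z,w)}{G_D(x,w)}\,\le\,{}& c
\left(\frac{|x-w|\wedge|y-z|}{|x-y|}\vee1\right)^{\gamma}
\left(\frac{|x-w|\wedge|y-z|}{|z-w|}\vee1\right)^{\gamma}\\
&\times\frac{|x-w|^{d-\alpha}}{|x-y|^{d-\alpha}|z-w|^{d-\alpha}}
\end{split}
\end{equation}
for all $x,y,z,w\in D$ with $x\ne y$, $z\ne w$ and $x\ne w$.
\end{thm}

The three restrictions only exclude the poles of the expressions
involved. The case $y=z$ is allowed and gives (\ref{e:classical}).
The strict inequality $\gamma<\alpha$ is what makes (\ref{e:3G})
useful for the non-local Kato class; see \cite[Section 4]{KL}.

The proof in \cite{KL} starts from the sharp Green function estimates
of Jakubowski \cite{J} and Hansen \cite{H}, which in turn depend on
the boundary Harnack principle. It then compares the values of a
reference Green function at interior points attached to the various
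pairs among $x,y,z,w$. This takes Carleson's estimate, the Harnack
principle and a sequence of comparison lemmas, and
(\ref{e:classical}) is used as well. Versions for other processes
appear in \cite{CKSV,KPS,W}. The proofs known to us all pass through
sharp two-sided Green function estimates.

The purpose of this paper is to prove Theorem \ref{t:main} directly.
We work with the two scale invariant quantities
\begin{equation}\label{e:uq}
u(x,y):=|x-y|^{d-\alpha}G_D(x,y),\qquad
q_t(w):=t^{-\alpha}\,\E_w\big[\tau_{D\cap B(w,t)}\big],
\end{equation}
where $\tau_U$ is the exit time from $U$. Lemma \ref{l:upper} bounds
$u$ from above in terms of $q$, and Lemma \ref{l:lower} bounds it from
below. Both hold in every open set. Lemma \ref{l:growth} controls the
dependence of $q_t$ on $t$, and it is the only place where the
geometry of $D$ enters. The theorem follows by using these lemmas at
the single scale $t=(|y-z|+|z-w|)\wedge(|x-w|/4)$.

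The local tools behind the lemmas are not new. Measuring boundary
decay by a local mean exit time is an idea of Bogdan, Kulczycki and
Kwa\'snicki \cite[Lemma 7]{BKK}, whose work is the closest to ours in
method. Lemma \ref{l:upper} adapts the cut-off argument of
\cite[Lemma 3.3]{SW} and \cite[Lemma 5]{BKK}, which we apply to the
Riesz kernel instead of a constant. Lemma \ref{l:lower} uses the
one-jump lower bound and Bogdan's averaging of the Poisson kernel
\cite{Bo}, \cite[Lemmas 6 and 7]{BKK}. Lemma \ref{l:growth} is a
version for exit times of \cite[Lemma 5]{Bo} and \cite[Lemma 3.1]{KL}.
In \cite{BKK} such tools are combined into a boundary Harnack
principle. Our contribution is to show that the one-sided estimates
already give (\ref{e:3G}), with no reference function and no
comparison between interior points. All three lemmas are proved in
full below.

Section 2 lists the standard facts about stable processes that we use.
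Section 3 contains the three lemmas and the proof of Theorem
\ref{t:main}. Section 4 records what the proof gives for arbitrary
open sets.

The letters $c,c_1$ denote positive constants, and $c$ may change from
line to line. They depend only on $d$ and $\alpha$ unless stated
otherwise. The open ball with center $x$ and radius $r$ is $B(x,r)$.

\section{Preliminary}

Fix $d\ge2$ and $0<\alpha<2$. Let $X$ be the L\'evy process in $\R^d$
with $\E_0[e^{i\xi\cdot X_t}]=e^{-t|\xi|^\alpha}$. For an open set
$U$, let $\tau_U:=\inf\{t>0:X_t\notin U\}$, and let $G_U$ be the Green
function of $X$ in $U$. We put $G_U=0$ outside $U\times U$ and
$G_U(x,x)=\infty$ for $x\in U$. The values on the diagonal play no
role, since $X$ does not hit points.

\begin{defn}[\cite{SW}]\label{d:fat}
Let $0<\kappa\le1/2$ and $R>0$. An open set $D$ is $\kappa$-fat with
characteristics $(R,\kappa)$ if $D\cap B(Q,r)$ contains a ball of
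radius $\kappa r$ whenever $Q\in\partial D$ and $0<r<R$.
\end{defn}

We use only the following classical facts. They are collected, with
references, in \cite[Sections 1 and 2]{BKK}. In (P2), (P3) and (P5),
$U$ is a bounded open set and $w\in U$.

\begin{description}
\item[(P1)] {\it Green function.} $G_U$ is symmetric, positive on
$U\times U$ and increasing in $U$. It is translation invariant and
satisfies
$G_{\lambda U}(\lambda x,\lambda y)=\lambda^{\alpha-d}G_U(x,y)$ for
$\lambda>0$. Moreover $G_{\R^d}(x,y)=c|x-y|^{\alpha-d}$, and
$\int G_U(x,v)\,dv=\E_x[\tau_U]$ for $x\in U$. For a ball,
$\E_x[\tau_{B(0,r)}]=c(r^2-|x|^2)^{\alpha/2}$ when $|x|<r$.

\item[(P2)] {\it Mean value property.} If $D\supset U$ is open and
$x\in D\setminus\overline U$, then
$$
G_D(x,w)=\E_w\big[G_D(x,X_{\tau_U})\big].
$$

\item[(P3)] {\it Ikeda--Watanabe formula} \cite{IW}. On
$\R^d\setminus\overline U$, the $\P_w$-law of $X_{\tau_U}$ has the
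density
$$
v\mapsto c\int_U G_U(w,\xi)\,|v-\xi|^{-d-\alpha}\,d\xi .
$$

\item[(P4)] {\it Riesz's formula.} The $\P_y$-law of
$X_{\tau_{B(y,\rho)}}$ has the density
$$
v\mapsto \frac{c\,\rho^\alpha}{(|v-y|^2-\rho^2)^{\alpha/2}\,|v-y|^{d}},
\qquad |v-y|>\rho .
$$

\item[(P5)] {\it Dynkin's formula.} For $f\in C_c^\infty(\R^d)$,
$$
f(w)-\E_w[f(X_{\tau_U})]
=\E_w\int_0^{\tau_U}(-\Delta)^{\alpha/2}f(X_s)\,ds
\,\le\, c\,\|f\|_{C^2}\,\E_w[\tau_U].
$$
Here $\|f\|_{C^2}$ is the largest supremum norm of a derivative of $f$
of order at most two, and the inequality holds because
$\|(-\Delta)^{\alpha/2}f\|_\infty\le c\|f\|_{C^2}$.
\end{description}

Given an open set $D$, a point $w\in D$ and $t>0$, we write
$$
e_t(w):=\E_w\big[\tau_{D\cap B(w,t)}\big],
\qquad\mbox{so that}\qquad q_t(w)=t^{-\alpha}e_t(w).
$$
Clearly $e_t(w)$ is nondecreasing in $t$. By (P1), $u$ and $q$ are
unchanged when $D$, the points and $t$ are dilated by a common factor.

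If $|\xi-w|<t<|v-w|$, then $|v-\xi|\le2|v-w|$. So (P3) and (P1) give
the one-jump bound
\begin{equation}\label{e:jump}
\E_w\big[f(X_{\tau_{D\cap B(w,t)}})\big]\,\ge\,
c\,e_t(w)\int_{|v-w|>t}\frac{f(v)}{|v-w|^{d+\alpha}}\,dv
\end{equation}
for every Borel function $f\ge0$.

\section{Generalized 3G theorem}

In the first two lemmas $D$ is an arbitrary open set, and the
constants do not depend on it.

\begin{lemma}\label{l:upper}
If $z,w\in D$ and $0<t\le|z-w|/2$, then $u(z,w)\le c\,q_t(w)$.
\end{lemma}

\pf By translation and scaling we may take $w=0$ and $t=1$, so that
$|z|\ge2$. Fix $\psi\in C_c^\infty(B(0,1))$ with $0\le\psi\le1$ and
$\psi(0)=1$, and set
$$
U:=D\cap B(0,1),\qquad k:=G_{\R^d}(z,\cdot),\qquad f:=\psi k .
$$
On $B(0,1)$ we have $|v-z|\ge|z|/2\ge1$. Hence $f\in C_c^\infty(\R^d)$
and $\|f\|_{C^2}\le c|z|^{\alpha-d}$.

Outside $U$ we have $G_D(z,\cdot)\le k-f$. Indeed, off $D$ the left
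side vanishes and the right side is nonnegative, while off $B(0,1)$ we
have $f=0$ and $G_D(z,\cdot)\le k$. Also
$\E_0[k(X_{\tau_U})]=k(0)=f(0)$, by (P2) for $\R^d$. Now (P2) for $D$
and (P5) yield
$$
G_D(z,0)=\E_0\big[G_D(z,X_{\tau_U})\big]
\,\le\, f(0)-\E_0[f(X_{\tau_U})]
\,\le\, c\,|z|^{\alpha-d}\,\E_0[\tau_U],
$$
which is the assertion. \qed

\begin{lemma}\label{l:lower}
Let $x,w\in D$ and $r:=|x-w|>0$.
\begin{description}
\item{\rm(1)} If $t=r/4$, then $q_t(w)\,q_t(x)\le c\,u(x,w)$.
\item{\rm(2)} If $0<t\le r/4$ and $y\in D$ satisfies $|y-w|\le t$,
then $q_t(w)\,u(x,y)\le c\,u(x,w)$.
\end{description}
\end{lemma}

\pf In both cases (P2) and (\ref{e:jump}) give
\begin{equation}\label{e:I}
G_D(x,w)\,\ge\, c\,e_t(w)\,I,\qquad\mbox{where}\quad
I:=\int_{|v-w|>t}\frac{G_D(x,v)}{|v-w|^{d+\alpha}}\,dv .
\end{equation}
It remains to bound $I$ from below.

(1) For $v\in B(x,t)$ we have $t<|v-w|<2r$. Therefore
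$$
I\,\ge\,(2r)^{-d-\alpha}\int G_{D\cap B(x,t)}(x,v)\,dv
\,=\,(2r)^{-d-\alpha}e_t(x).
$$
Inserting this in (\ref{e:I}) and multiplying by $r^{d-\alpha}$
proves (1).

(2) Let $2t<\rho<3t$ and $B:=B(y,\rho)$. Since $|x-y|\ge r-t\ge3t$,
the point $x$ lies outside $\overline B$. At time $\tau_{D\cap B}$,
either $X$ is outside $D$, where $G_D(x,\cdot)$ vanishes, or
$\tau_{D\cap B}=\tau_B$. Thus (P2) and (P4) imply
$$
G_D(x,y)\,\le\,\E_y\big[G_D(x,X_{\tau_B})\big]
\,=\,c\int_{|v-y|>\rho}
\frac{\rho^\alpha\,G_D(x,v)}{(|v-y|^2-\rho^2)^{\alpha/2}\,|v-y|^d}\,dv .
$$
We average this over $\rho\in(2t,3t)$. For $\ell>2t$ and
$h:=3t\wedge\ell$, the substitution $\rho=h\sigma$ shows that
$$
\frac1t\int_{2t}^{h}\frac{\rho^\alpha\,d\rho}{(\ell^2-\rho^2)^{\alpha/2}}
\,\le\,\frac{h^{1+\alpha}}{t\,\ell^{\alpha}}
\int_0^1\frac{d\sigma}{(1-\sigma^2)^{\alpha/2}}
\,\le\, c\,\frac{t^\alpha}{\ell^\alpha}.
$$
By Tonelli's theorem, with $\ell=|v-y|$,
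$$
G_D(x,y)\,\le\, c\,t^\alpha\int_{|v-y|>2t}
\frac{G_D(x,v)}{|v-y|^{d+\alpha}}\,dv\,\le\, c\,t^\alpha I .
$$
The last step holds because $|v-y|>2t$ implies $t<|v-w|\le2|v-y|$.
Together with (\ref{e:I}) this gives $q_t(w)G_D(x,y)\le c\,G_D(x,w)$.
Since $|x-y|\le2r$, (2) follows. \qed

The monotonicity of $e_t(w)$ says that
$q_b(w)\le(t/b)^\alpha q_t(w)$ for $b\le t$. Fatness improves the
exponent.

\begin{lemma}\label{l:growth}
Let $D$ be a bounded $\kappa$-fat open set with characteristics
$(R,\kappa)$. There are $\gamma=\gamma(d,\alpha,\kappa)\in(0,\alpha)$
and $C=C(d,\alpha,\kappa,\diam(D)/R)$ such that
\begin{equation}\label{e:growth}
q_b(w)\,\le\, C\,(t/b)^\gamma\,q_t(w),
\qquad w\in D,\quad 0<b\le t\le\diam(D).
\end{equation}
\end{lemma}

\pf Put $L:=6/\kappa$. Suppose first that $Lt\le R$, and let
$U:=D\cap B(w,t)$ and $V:=D\cap B(w,Lt)$. The set $V$ contains a ball
of radius $3t=\kappa Lt/2$. This is clear if $B(w,Lt/2)\subset D$.
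Otherwise $B(w,Lt/2)$ contains a point $Q\in\partial D$, and we apply
Definition \ref{d:fat} to $D\cap B(Q,Lt/2)\subset V$.

Move the center of this ball a distance $2t$ directly away from $w$,
and let $B'$ be the ball of radius $t$ about the new point. Then
$B'\subset V$, and $t<|v-w|<Lt$ for $v\in B'$. If $X$ leaves $U$ by
jumping into $B'$, it stays in $V$ at least until it leaves $B'$. By
the strong Markov property, (\ref{e:jump}) and (P1),
\begin{align*}
e_{Lt}(w)&\,\ge\, e_t(w)+
\E_w\Big[\E_{X_{\tau_U}}[\tau_{B'}];\,X_{\tau_U}\in B'\Big]\\
&\,\ge\, e_t(w)\Big(1+c\,(Lt)^{-d-\alpha}\int_{B'}\E_v[\tau_{B'}]\,dv\Big)
\,=\,\big(1+c_1L^{-d-\alpha}\big)\,e_t(w).
\end{align*}
Choose $\eps=\eps(d,\alpha,\kappa)\in(0,\alpha)$ with
$L^\eps\le1+c_1L^{-d-\alpha}$. We have shown that
\begin{equation}\label{e:step}
e_{Lt}(w)\ge L^\eps e_t(w)\qquad\mbox{whenever } Lt\le R .
\end{equation}

Now let $0<b\le t\le\diam(D)$, and put $\theta:=1\wedge(R/\diam(D))$.
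We claim that
$$
e_t(w)\,\ge\,\Big(\frac{\theta t}{Lb}\Big)^{\eps}e_b(w).
$$
For $\theta t<b$ this follows from monotonicity. Otherwise take the
integer $n\ge0$ with $L^nb\le\theta t<L^{n+1}b$. Then $L^nb\le R$, so
(\ref{e:step}) gives $e_t(w)\ge e_{L^nb}(w)\ge L^{n\eps}e_b(w)$, and
the claim follows. It is (\ref{e:growth}) with $\gamma:=\alpha-\eps$
and $C:=(L/\theta)^\eps$. \qed

\noindent{\bf Proof of Theorem \ref{t:main}.} Take $\gamma$ and $C$
from Lemma \ref{l:growth}. In this proof $c$ may also depend on $C$.
For distinct $z,w\in D$ and $0<t\le\diam(D)$,
\begin{equation}\label{e:all}
u(z,w)\,\le\, c\left(\frac{t}{|z-w|}\vee1\right)^{\gamma}q_t(w).
\end{equation}
For $t\le|z-w|/2$ this is Lemma \ref{l:upper}. For larger $t$, apply
that lemma at the scale $|z-w|/2$ and then use (\ref{e:growth}).

Given $x,y,z,w$ as in the theorem, put
$$
a:=|x-y|,\quad b:=|z-w|,\quad r:=|x-w|,\quad s:=|y-z|,\quad
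m:=r\wedge s .
$$
In this notation (\ref{e:3G}) becomes
\begin{equation}\label{e:goal}
u(x,y)\,u(z,w)\,\le\, c\,\Big(\frac ma\vee1\Big)^{\gamma}
\Big(\frac mb\vee1\Big)^{\gamma}\,u(x,w).
\end{equation}
Replacing $(x,y,z,w)$ by $(w,z,y,x)$ exchanges $a$ and $b$ and leaves
(\ref{e:goal}) unchanged, so we may assume $b\le a$. Let
$$
t:=(b+s)\wedge\frac r4 .
$$
Then $0<t\le\diam(D)$ and $t\le b+m\le a+m$. By (\ref{e:all}) and the
symmetry of $u$,
\begin{equation}\label{e:two}
u(z,w)\le c\,\Big(\frac mb\vee1\Big)^{\gamma}q_t(w),
\qquad
u(x,y)\le c\,\Big(\frac ma\vee1\Big)^{\gamma}q_t(x).
\end{equation}
\begin{enumerate}
\item If $t=r/4$, multiply the two inequalities in (\ref{e:two}) and
apply Lemma \ref{l:lower}(1). This gives (\ref{e:goal}).

\item If $t=b+s$, then $|y-w|\le t\le r/4$. The first inequality in
(\ref{e:two}) and Lemma \ref{l:lower}(2) give
$$
u(x,y)\,u(z,w)\,\le\, c\,\Big(\frac mb\vee1\Big)^{\gamma}q_t(w)\,u(x,y)
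\,\le\, c\,\Big(\frac mb\vee1\Big)^{\gamma}u(x,w),
$$
which implies (\ref{e:goal}).
\end{enumerate}
The proof is complete. \qed

\section{Extension}

The proof of Theorem \ref{t:main} used the assumptions on $D$ only
through (\ref{e:growth}). In any open set, (\ref{e:growth}) holds with
$\gamma=\alpha$ and $C=1$, because $e_t(w)$ is nondecreasing in $t$.
The same proof therefore gives the following.

\begin{thm}\label{t:any}
Let $d\ge2$ and $0<\alpha<2$. For every open set $D\subset\R^d$,
bounded or not, (\ref{e:3G}) holds with $\gamma=\alpha$ and
$c=c(d,\alpha)$. In particular, the classical 3G inequality
(\ref{e:classical}) holds in every open set, with a constant depending
only on $d$ and $\alpha$.
\end{thm}

We have not found this statement in the literature, although it is
close in spirit to the uniform boundary Harnack principle of
\cite{BKK}. By the example in \cite{AL}, its second part has no
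counterpart for Brownian motion in dimensions $d\ge3$.

\begin{remark}
{\rm The exponent $\alpha$ in Theorem \ref{t:any} cannot be lowered.
Let $w=0$, $|x|=1$ and $D=B(0,\delta)\cup B(x,1/2)$, where
$0<\delta<1/4$. Choose $y$ and $z$ with $|y-x|=1/4$ and
$|z|=\delta/2$. Comparing $G_D$ with the Green functions of the two
balls and using scaling, we get $u(x,y)\,u(z,w)\ge c$. On the other
hand, Lemma \ref{l:upper} and (P1) give
$u(x,w)\le c\,q_{1/2}(0)\le c\,\delta^\alpha$. Since $m\le1$, the
right side of (\ref{e:goal}) is at most $c\,\delta^{\alpha-\gamma}$.
Letting $\delta\to0$ shows that for $0\le\gamma<\alpha$ no constant
works for all $D$.}
\end{remark}

\end{document}
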